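\documentclass[runningheads,orivec]{llncs}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{etoolbox}
\usepackage{amsmath,amssymb}
\usepackage{booktabs}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\cost}{cost}
\newcommand{\E}{\mathbb{E}}
\AtEndEnvironment{proof}{\qed}

\title{Two Independent Offsets for Uniform Cost-Distance Steiner Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subtitle{A Short Proof of Stronger Approximation Guarantees}
\titlerunning{Two Independent Offsets for Cost-Distance Steiner Trees}
\authorrunning{}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In the Uniform Cost-Distance Steiner Tree Problem, a rooted tree pays for
its length and for the weighted lengths of its root-to-terminal paths.
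Perner recently obtained the approximation factors $1.698$ for spanning
instances and $2.041$ in general by balancing two candidate trees, built from
roundings of the weights at two scales. We show that one candidate and one
scale suffice: round the weights twice, independently, and take the average.
The sum of two independent copies of a random integer is odd with probability
at most $1/2$, and this halves the parity loss in the matching step. Three
short lemmas then give the better factors $1.684$ and $2.034$, also
deterministically. Perner's parameterized guarantee is improved for all
values of its parameters.
\end{abstract}

\section{Introduction}

The \textsc{Uniform Cost-Distance Steiner Tree Problem} models networks, such
as the wiring of a signal on a chip, that should be short and should also
keep important terminals close to the root. Meyerson, Munagala, and
Plotkin~\cite{MMP} posed it and derived a constant factor from shallow-light
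trees~\cite{KRY}. Given an $\omega$-approximation for Steiner Tree, Khazraei
and Held~\cite{KH} achieved the factor $1+\omega$. Foos, Held, and
Spitzley~\cite{FHS} reached $1+1/\sqrt2$ for $\omega=1$ and $2.05$ in general.
They also proved that $1+1/\sqrt2$ cannot be beaten by an analysis that
bounds the length and the delay of the optimum separately.

Perner~\cite{Perner} passed this barrier, the \emph{decomposition gap}. The
main theorem of~\cite{Perner} gives a factor $\mathcal R_{\omega,\lambda}$
for each rational $\lambda>0$, with $\mathcal R_{1,11/10}<1.698$ and
$\mathcal R_{1.3863,43/40}<2.041$. One candidate tree joins selected
terminals directly to the root. A second one selects terminals at twice the
rate and joins them to the root in pairs. The proof relates the
transportation costs at the two rates, reduces the ratio to a supremum over
three variables, and bounds this supremum by a case analysis.

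\subsection{Problem setting and notation}

\begin{definition}[Uniform Cost-Distance Steiner Tree Problem]
We are given a pseudometric $c$ on a finite set $V$, a root $r\in V$,
terminals $T\subseteq V\setminus\{r\}$, and weights $w(t)\ge0$ for $t\in T$.
All numbers are rational. Among the trees $A$ with
$T\cup\{r\}\subseteq V(A)\subseteq V$, we minimize
\[
  \cost(A):=c(A)+\sum_{t\in T}w(t)\dist_A(r,t).
\]
\end{definition}
The total edge length $c(A)$ is the \emph{connection cost}, and the sum is the
\emph{delay cost}. The \emph{spanning case} is $T=V\setminus\{r\}$.

For a function $f$ on $T$ and $X\subseteq T$, let $f(X):=\sum_{t\in X}f(t)$.
For an edge $e$ of a feasible tree $A$, let $T_A(e)$ be the set of terminals
\emph{below} $e$, that is, those whose path to $r$ uses $e$. Fix an optimal
tree $A^*$. Then $\OPT=C^*+D^*$, where
\begin{equation}\label{eq:opt}
  C^*:=\sum_{e\in E(A^*)}c(e),\qquad
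  D^*:=\sum_{e\in E(A^*)}c(e)\,w(T_{A^*}(e)).
\end{equation}

We use two published algorithms, both deterministic and polynomial:
minimum-cost perfect matching~\cite{Edmonds}, and an $\omega$-approximation
for Steiner Tree for any fixed $\omega>\ln4$~\cite{BGRS,TZ}.

\subsection{Our contributions}

\begin{enumerate}[label=\textbf{\arabic*.},leftmargin=*]
\item \textbf{A single candidate with a short analysis.}
Theorem~\ref{thm:main} turns any $\omega$-approximation for Steiner Tree into
an approximation with factor
\[
  \max\Bigl\{\omega\Bigl(1+\frac{8\mu}{27}\Bigr)+\frac14,\ 1+\frac1\mu\Bigr\},
\]
where $\mu>0$ is any rational constant. The direct candidate, the relation
between two scales, and the three-variable optimization of~\cite{Perner} are
no longer needed. As $\mu$ does not depend on the instance, there are also no
degenerate cases and no irrational numbers to handle.

\item \textbf{Stronger guarantees.}
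We obtain the factors $1.684$ in the spanning case and $2.034$ in general.
Appendix~\ref{app:compare} checks that we improve on
$\mathcal R_{\omega,\lambda}$ for all $\omega$ and $\lambda$. Thus we prove
the full guarantee of the main theorem of~\cite{Perner}, for a simpler
algorithm than the one analyzed there.
\end{enumerate}

From Perner~\cite{Perner} we take the rounding in depth-first order, the
reconnection of matched pairs, the comparison of the matching with $A^*$, and
the enumeration of offsets. Pairing terminals inside an optimal tree goes
back to~\cite{MMP}. Rounding with a random offset is systematic
sampling~\cite{Madow}, and it has close relatives in vehicle
routing~\cite{HRK} and buy-at-bulk network design~\cite{GKPR}. Samples with
several random starts are also classical in statistics~\cite{Gautschi}. The
new step is to use two independent offsets to control parity.

\section{Algorithmic overview}

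Algorithm~\ref{alg:main} starts with a short Steiner tree $A_0$ and replaces
$w$ by random weights $w'$ that are multiples of $\mu/2$. It marks the
terminals with $w'(t)>0$ and adds shortcuts that join them to the root in
pairs. A pair $\{u,v\}$ is served through a \emph{branch vertex} $z$ by the
edges $\{r,z\},\{z,u\},\{z,v\}$, with loops omitted. Putting $w'(r):=0$, we
give the pair the price
\begin{equation}\label{eq:price}
\begin{aligned}
  K_{u,v}:=\min_{z\in V}\bigl\{&(1+w'(u)+w'(v))\,c(r,z)\\
  &+(1+w'(u))\,c(z,u)+(1+w'(v))\,c(z,v)\bigr\}.
\end{aligned}
\end{equation}
We write $K(M)$ for the total price of a matching $M$.

\begin{algorithm}[ht]
\small
\caption{Pairwise reconnection with two offsets}\label{alg:main}
\DontPrintSemicolon
\KwIn{An instance and a rational constant $\mu>0$}
\KwOut{A feasible tree $A$}
$A_0\gets$ an $\omega$-approximate Steiner tree for $T\cup\{r\}$\;
Draw $\theta_1,\theta_2\in[0,1)$ uniformly and independently, and compute
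$w'$ by~\eqref{eq:round}\;
Mark all $t\in T$ with $w'(t)>0$, and mark $r$ if their number is odd\;
$M\gets$ a perfect matching of the marked vertices that minimizes $K(M)$\;
$H\gets$ the edges that serve the pairs of $M$ through their best branch
vertices\;
\Return{\textup{a shortest-path tree $A$ from $r$ in $A_0\cup H$}}\;
\end{algorithm}

\subsection{Determining the marked vertices via two offsets}

List the terminals as $t_1,\dots,t_n$ in the order in which a depth-first
search of $A_0$ from $r$ discovers them. Every set $T_{A_0}(e)$ is then
consecutive in the list. Let $s_i:=(w(t_1)+\dots+w(t_i))/\mu$ for
$0\le i\le n$, and define
\begin{equation}\label{eq:round}
  N_\theta(t_i):=\lfloor s_i+\theta\rfloor-\lfloor s_{i-1}+\theta\rfloor,
  \qquad N:=N_{\theta_1}+N_{\theta_2},
  \qquad w':=\frac\mu2N.
\end{equation}
In words, we lay the weights end to end on a line and drop two grids of
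spacing $\mu$ on it. Each grid point gives weight $\mu/2$ to the terminal
that it hits.

\subsection{Motivation}

\textit{Why does parity matter?}
If we route the pairs through $A^*$, an edge with $m$ marked vertices below it
is bought $\lceil m/2\rceil$ times. So half a copy of the edge is wasted
whenever $m$ is odd. Perner's pair candidate uses one grid of spacing $\mu/2$,
for which $m$ can be odd with certainty. The resulting loss of $C^*/2$ is the
reason why that analysis needs a second candidate.

\textit{What do two offsets change?}
They place as many points on average as the single fine grid. But now
\emph{every} set of terminals receives an even number of points at least half
of the time, including the unknown sets $T_{A^*}(e)$. The loss drops to
$C^*/4$. In exchange, the bound on the expected rounding error below an edge
of $A_0$ grows only from $\mu/4$ to $8\mu/27$.

\section{Analysis: Rounding}

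\begin{lemma}[Two offsets]\label{lem:round}
For every $X\subseteq T$,
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.5em]
  \item $\E[w'(X)]=w(X)$;
  \item $\Pr[N(X)\text{ is odd}]\le1/2$;
  \item $\E\,|w(X)-w'(X)|\le8\mu/27$ if $X$ is consecutive in
        $t_1,\dots,t_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For uniform $\theta\in[0,1)$ and every real $s$, we have
$\E\lfloor s+\theta\rfloor=s$. Hence $\E[N_\theta(X)]=w(X)/\mu$.

(ii) If $N_\theta(X)$ is odd with probability $\pi$, then $N(X)$ is odd with
probability $2\pi(1-\pi)\le1/2$.

(iii) Write $w(X)/\mu=k+q$ with $k\in\mathbb Z$ and $0\le q<1$. For
$X=\{t_{i+1},\dots,t_j\}$, the sum $N_\theta(X)$ telescopes to
$\lfloor s_j+\theta\rfloor-\lfloor s_i+\theta\rfloor$. It therefore lies in
$\{k,k+1\}$, and its mean is $k+q$. Thus
\[
  w(X)-w'(X)=\mu\,(q-Y/2),\qquad Y\sim\operatorname{Bin}(2,q).
\]
Replacing $(q,Y)$ by $(1-q,2-Y)$ only changes the sign, so assume $q\le1/2$.
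The variable $q-Y/2$ has mean zero and is positive only if $Y=0$. Hence
\begin{equation}\label{eq:error}
  \E\,|q-Y/2|=2q\Pr[Y=0]=2q(1-q)(1-q)\le(2/3)^3
\end{equation}
by the AM--GM inequality.
\end{proof}

\section{Analysis: Pairwise reconnection}

The next two lemmas hold for every choice of the offsets. The first is the
easy direction of Kantorovich--Rubinstein duality on a tree.

\begin{lemma}[Cost of the output]\label{lem:output}
The returned tree satisfies
\[
  \cost(A)\le K(M)+\sum_{e\in E(A_0)}c(e)
  \Bigl(1+\bigl|(w-w')(T_{A_0}(e))\bigr|\Bigr).
\]
\end{lemma}
\begin{proof}
Let $d(v):=\dist_A(r,v)=\dist_{A_0\cup H}(r,v)$. Every terminal $t$ with
$w'(t)>0$ is matched, and $d(t)\le c(r,z)+c(z,t)$ for the branch vertex $z$ of
its pair. So~\eqref{eq:price} gives $c(H)+\sum_tw'(t)d(t)\le K(M)$. Since
$c(A)\le c(A_0)+c(H)$,
\[
  \cost(A)\le K(M)+c(A_0)+\sum_{t\in T}(w-w')(t)\,d(t).
\]
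Orient $A_0$ away from $r$. Telescoping $d(t)$ along the $r$--$t$ path in
$A_0$ turns the last sum into
\[
  \sum_{e=(a,b)\in E(A_0)}\bigl(d(b)-d(a)\bigr)\,(w-w')(T_{A_0}(e)).
\]
Finally, $|d(b)-d(a)|\le c(e)$, because $e$ is an edge of $A_0\cup H$.
\end{proof}

\begin{lemma}[Cost of the matching]\label{lem:matching}
With $X_e:=T_{A^*}(e)$,
\[
  K(M)\le\sum_{e\in E(A^*)}c(e)\Bigl(\bigl\lceil N(X_e)/2\bigr\rceil
  +w'(X_e)\Bigr).
\]
\end{lemma}
\begin{proof}
Process $A^*$ from the leaves to the root. At each vertex, pair up the
unpaired marked vertices of its subtree until at most one is left. The number
of marked vertices is even, so this yields a perfect matching $P$. Each $X_e$
contains at most $N(X_e)$ marked vertices, and all but at most one of them
are paired within $X_e$. Hence at most $\lceil N(X_e)/2\rceil$ pairs of $P$
meet $X_e$.

For $\{u,v\}\in P$, let $z$ in~\eqref{eq:price} be the lowest common ancestor
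of $u$ and $v$ in $A^*$. Bounding the three distances by the lengths of the
corresponding paths in $A^*$ gives
\[
  K_{u,v}\le\sum_{e:\,X_e\cap\{u,v\}\ne\emptyset}
  c(e)\bigl(1+w'(X_e\cap\{u,v\})\bigr).
\]
Now sum over $P$ and use $K(M)\le K(P)$.
\end{proof}

\section{Analysis: Final approximation guarantees}

\begin{theorem}[Approximation guarantee]\label{thm:main}
Assume that Steiner Tree has a polynomial-time $\omega$-approximation, and let
$\mu>0$ be rational. The tree $A$ returned by Algorithm~\ref{alg:main}
satisfies
\begin{equation}\label{eq:main}
  \E[\cost(A)]\le
  \Bigl(\omega\Bigl(1+\frac{8\mu}{27}\Bigr)+\frac14\Bigr)C^*
  +\Bigl(1+\frac1\mu\Bigr)D^*.
\end{equation}
Given $A_0$, a tree whose cost is at most this bound can be found
deterministically in polynomial time.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:round}(i) and~(ii), every $X\subseteq T$ satisfies
\[
  \E\bigl\lceil N(X)/2\bigr\rceil
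  =\frac{\E[N(X)]+\Pr[N(X)\text{ is odd}]}2\le\frac{w(X)}\mu+\frac14.
\]
Thus Lemma~\ref{lem:matching} and~\eqref{eq:opt} give
$\E[K(M)]\le C^*/4+(1+1/\mu)D^*$. Lemma~\ref{lem:output} and
Lemma~\ref{lem:round}(iii) give
$\E[\cost(A)]\le\E[K(M)]+(1+8\mu/27)\,c(A_0)$. As $A^*$ is a Steiner tree,
$c(A_0)\le\omega C^*$, and~\eqref{eq:main} follows.

The map $\theta\mapsto N_\theta$ on $[0,1)$ is a right-continuous step
function whose steps begin at points of
$\Theta:=\{\lceil s_i\rceil-s_i:0\le i\le n\}$. Run the algorithm for all
$(\theta_1,\theta_2)\in\Theta^2$ and keep the cheapest tree. Its cost is at
most the expectation. There are at most $(n+1)^2$ runs, and each consists of
evaluating~\eqref{eq:round} and~\eqref{eq:price} in rational arithmetic, one
matching computation, and one shortest-path computation.
\end{proof}

Since $\OPT=C^*+D^*$, the larger coefficient in~\eqref{eq:main} is an
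approximation factor. In the spanning case, a minimum spanning tree gives
$\omega=1$. In general we may take $\omega=1.3863>\ln4$.

\begin{center}
\setlength{\tabcolsep}{7pt}
\begin{tabular}{ccccc}
\toprule
$\omega$ & $\mu$ & coefficient of $C^*$ & coefficient of $D^*$ & factor\\
\midrule
$1$      & $60/41$ & $1.6836\ldots$ & $1.6833\ldots$ & $\mathbf{1.684}$\\
$1.3863$ & $30/31$ & $2.0338\ldots$ & $2.0333\ldots$ & $\mathbf{2.034}$\\
\bottomrule
\end{tabular}
\end{center}

\begin{remark}[Better initial trees]
A recent preprint of Li, Zeng, Zhang, and Zhang~\cite{LZZZ} gives a
deterministic $1.288$-approximation for Steiner Tree. It benefits the earlier
algorithms as well as ours. With $\omega=1.288$ and $\mu=35/33$,
Theorem~\ref{thm:main} yields the factor $1.943$.
\end{remark}

\section{Conclusion}

When the weights are rounded with two independent offsets, pairwise
reconnection beats the decomposition gap on its own, and its cost can be
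bounded edge by edge. The randomized algorithm computes one matching, as
in~\cite{Perner}. Its derandomization computes quadratically many, where
linearly many suffice in~\cite{Perner}. We do not know the exact
approximation ratio of Algorithm~\ref{alg:main}.

\section*{Use of generative AI}

This paper, including its proofs, was written by an AI model.

\begin{thebibliography}{99}

\bibitem{BGRS}
Byrka, J., Grandoni, F., Rothvo{\ss}, T., Sanit\`a, L.: Steiner tree
approximation via iterative randomized rounding. J. ACM \textbf{60}(1),
article 6 (2013)

\bibitem{Edmonds}
Edmonds, J.: Maximum matching and a polyhedron with 0,1-vertices. J. Res.
Nat. Bur. Standards \textbf{69B}, 125--130 (1965)

\bibitem{FHS}
Foos, J., Held, S., Spitzley, Y.K.D.: Tighter approximation for the uniform
cost-distance Steiner tree problem. In: APPROX/RANDOM 2023, article 19 (2023).
arXiv:2305.03381

\bibitem{Gautschi}
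Gautschi, W.: Some remarks on systematic sampling. Ann. Math. Statist.
\textbf{28}, 385--394 (1957)

\bibitem{GKPR}
Gupta, A., Kumar, A., P\'al, M., Roughgarden, T.: Approximation via cost
sharing: Simpler and better approximation algorithms for network design.
J. ACM \textbf{54}(3), article 11 (2007)

\bibitem{HRK}
Haimovich, M., Rinnooy Kan, A.H.G.: Bounds and heuristics for capacitated
routing problems. Math. Oper. Res. \textbf{10}(4), 527--542 (1985)

\bibitem{KH}
Khazraei, A., Held, S.: An improved approximation algorithm for the uniform
cost-distance Steiner tree problem. In: WAOA 2020, pp. 189--203 (2021)

\bibitem{KRY}
Khuller, S., Raghavachari, B., Young, N.: Balancing minimum spanning trees and
shortest-path trees. Algorithmica \textbf{14}, 305--321 (1995)

\bibitem{LZZZ}
Li, A., Zeng, J., Zhang, I., Zhang, S.: An improved Steiner tree approximation
algorithm. arXiv:2612.27841 (2026)

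\bibitem{Madow}
Madow, W.G.: On the theory of systematic sampling, II. Ann. Math. Statist.
\textbf{20}, 333--354 (1949)

\bibitem{MMP}
Meyerson, A., Munagala, K., Plotkin, S.: Cost-distance: Two metric network
design. SIAM J. Comput. \textbf{38}(4), 1648--1659 (2008)

\bibitem{Perner}
Perner, E.: Pairwise reconnection for uniform cost-distance Steiner trees:
Improved approximations and lower bounds. arXiv:2611.09374 (2026)

\bibitem{TZ}
Traub, V., Zenklusen, R.: Local search for weighted tree augmentation and
Steiner tree. In: SODA 2022, pp. 3253--3272 (2022)

\end{thebibliography}

\appendix
\renewcommand*{\theHsection}{appendix.\arabic{section}}

\section{Comparison with the parameterized guarantee}\label{app:compare}

The factors above do not depend on this appendix. Its only purpose is to
compare Theorem~\ref{thm:main} with the formula in~\cite[Theorem~1]{Perner},
\[
  \mathcal R_{\omega,\lambda}:=\sup_{0<x<1,\ 0\le u\le1,\ p\ge1}
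  \min\Bigl\{\frac{\mathsf A}p,\ 1+h+\frac{\mathsf B-1-h}p\Bigr\},
\]
where $g:=\sqrt{2\omega x(1-x)}$, $h:=g/(2\lambda(1-x))$, and
\begin{align*}
  \mathsf A&:=1+(\omega-1)x+\frac g{2\lambda}+\frac{\lambda g}2(1-u),\\
  \mathsf B&:=1+\Bigl(\omega-\frac12\Bigr)x+\frac g{2\lambda}
     +\lambda g(\sqrt u-u).
\end{align*}
We need only a lower bound on the supremum, so one test point is enough.

\begin{proposition}[Comparison]\label{prop:compare}
Let $\omega\ge1$ and $\lambda>0$. If Steiner Tree has a polynomial-time
$\omega$-approximation, then Theorem~\ref{thm:main} provides a polynomial-time
algorithm with a factor smaller than $\mathcal R_{\omega,\lambda}$.
\end{proposition}
\begin{proof}
Take $p=1$, so that the minimum is $\min\{\mathsf A,\mathsf B\}$. Put
$y:=\lambda g$ and $\kappa:=1+(\omega-\frac32)x+g^2/(2y)$. If $y\ge x$, then
$\sqrt u=1-\sqrt{x/y}$ gives $\mathsf A=\mathsf B=\kappa+\sqrt{xy}$. If $y<x$,
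then $u=0$ gives $\mathsf A=\kappa+(x+y)/2$ and $\mathsf B=\kappa+x$, both at
least $\kappa+\sqrt{xy}$. Applying AM--GM to $g^2/y,\sqrt{xy},\sqrt{xy}$, we
get
\begin{equation}\label{eq:lower}
  \mathcal R_{\omega,\lambda}\ge\kappa+\sqrt{xy}
  \ge1+\Bigl(\omega-\frac32\Bigr)x+\frac32(g^2x)^{1/3}
  \qquad(0<x<1).
\end{equation}
At $x=3/5$ we have $g^2x=0.288\,\omega>0.66^3\omega$, and so
$\mathcal R_{\omega,\lambda}\ge\ell(\omega):=0.1+0.6\,\omega+0.99\,\omega^{1/3}$.

Balancing the two coefficients in~\eqref{eq:main} shows that a suitable
rational $\mu$ achieves any factor above
\[
  \rho(\omega):=\frac12\Bigl(\omega+\frac54
  +\sqrt{\omega^2-\tfrac{17}{54}\omega+\tfrac9{16}}\Bigr).
\]
The radicand has the form $(\omega-a)^2+b^2$, so $\rho$ is convex, whereas
$\ell$ is concave. From $\rho(1)<1.684<\ell(1)$ and
$\rho(1.4)<2.047<\ell(1.4)$ we conclude that $\rho<\ell$ on $[1,1.4]$. If
$\omega>1.4$, compute $A_0$ with a $1.4$-approximation~\cite{BGRS,TZ} instead,
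and use $\rho(1.4)<\ell(1.4)<\ell(\omega)$.
\end{proof}

\begin{remark}[Keeping a weak Steiner subroutine]
The deterministic algorithm beats $\mathcal R_{\omega,\lambda}$ even without
the last substitution. It tries all pairs of offsets, so we may analyze it
under any joint distribution. Let the uniform offsets be independent with
probability $\beta\in(0,1)$, and equal otherwise. The bound in
Lemma~\ref{lem:round}(ii) becomes $\beta/2$, and~\eqref{eq:error} becomes
\[
  2q\Pr[Y=0]=2q(1-q)(1-\beta q)
  \le2q\Bigl(1-\frac{2+\beta}2q\Bigr)\le\frac1{2+\beta}.
\]
No $q\in[0,1/2]$ makes both inequalities tight. So the coefficient of $C^*$ is
strictly below $\omega+\omega\mu/(2+\beta)+\beta/4$.

By the intermediate value theorem, some $\zeta\in(1,3/2)$ satisfies
$\omega-\frac12+\zeta=1+\omega/\zeta^2=:\sigma$. For $\beta=2\zeta-2$ and
$\mu=\zeta^2/\omega$, the last bound and $1+1/\mu$ both equal $\sigma$. A
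slightly larger rational $\mu$ therefore gives a factor below $\sigma$.
Finally, choose $x$ with $2\omega(1-x)=x\zeta^3$. Then $g^2x=(x\zeta)^3$, and
the right side of~\eqref{eq:lower} equals
$x(\omega-\frac12+\zeta)+(1-x)(1+\omega/\zeta^2)=\sigma$.
\end{remark}

\end{document}
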